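\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\X{\mathbf{X}}
\def\cU{\mathcal{U}}
\def\cL{\mathcal{L}}
\def\cK{\mathcal{K}}
\def\eps{\varepsilon}
\def\tU{\widetilde U}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\begin{document}

\title{{\bf Lumps of the KP-I equation carried by a mean field}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, the modulation system for a KP-I
(Kadomtsev--Petviashvili) lump in a slowly varying mean field is derived
rigorously. Exact lump solutions over general KdV solutions are also
constructed, and they give a sharp criterion for trapping in a dispersive
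shock wave.
\end{abstract}

\section{Introduction}
We first describe the lumps and the modulation system proposed for them in
\cite{BDHO}, and then review what has been proved on related problems.

\subsection{Lumps, mean fields, and the modulation system}
The KP-I equation
\begin{equation}\label{KP}
(u_t+6uu_x+u_{xxx})_x=3u_{yy}
\end{equation}
has solitary waves which decay in every direction of the plane. They were
found in \cite{MZBIM} and are called {\em lumps}. For $p=a+ib$ with $a>0$, put
\begin{equation}\label{lump}
Q_p=2\partial_x^2\log\tau_p,\qquad
\tau_p(x,y)=|x+2ipy|^2+\frac1{4a^2}.
\end{equation}
For any constant $\cU$, the function $\cU+Q_p$ is the profile of a
travelling wave of (\ref{KP}) with velocity
\begin{equation*}
V(p,\cU)=(12|p|^2+6\cU,\ 12b).
\end{equation*}

Now let the background depend on the slow variables
$(X,Y,T)=(\eps x,\eps y,\eps t)$. It is then called a {\em mean field}.
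By a formal multiple scale argument, Biondini, Dyachenko, Hoefer and Ossi
\cite{BDHO} obtained the {\em lump modulation system}
\begin{gather}
(\cU_T+6\cU\cU_X)_X=3\cU_{YY},\label{dKP}\\
(\partial_T+V\cdot\nabla)a=-6a\,\cU_X,\qquad
(\partial_T+V\cdot\nabla)(ab)=3a\,\cU_Y.\label{mod}
\end{gather}
This is (2.19) of \cite{BDHO}, whose $u,y,a,q$ are our
$6u$, $y/\sqrt3$, $2\sqrt3\,a$, $-2\sqrt3\,b$. Equation (\ref{dKP}) is the
dispersionless KP equation. An individual lump is predicted to follow a
characteristic $\X=(X,Y)$ of (\ref{mod}), that is, a solution of
\begin{equation}\label{ODE}
\frac{dp}{dT}=-6\,\cU_X\,\bar p+3i\,\cU_Y,\qquad
\frac{d\X}{dT}=V(p,\cU),
\end{equation}
where $\cU$ and its derivatives are evaluated at $(\X,T)$. In \cite{BDHO}
these equations are used to predict whether a lump passes through a
rarefaction wave, and the predictions agree well with simulations.

The same paper leaves open the problem of deriving the system rigorously.
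The route suggested there is an inverse scattering theory for non-decaying
data, which is not available. It also asks how lumps interact with
{\em dispersive shock waves}, the oscillatory structures which appear when
the mean field breaks.

\subsection{Rigorous approaches to modulated solitons}
The motion of a soliton in a slowly varying medium is usually studied with
the Lyapunov functional of Weinstein \cite{W}. For nonlinear Schr\"odinger
equations we refer to \cite{FGJS,HZ} and to the recent \cite{HM}. For
equations of KdV type we refer to Dejak and Sigal \cite{DS}, Mu\~noz
\cite{Mu} and Holmer \cite{H}. The last of these is the closest to our
setting. It treats the KdV soliton in a slowly varying potential which is
not small, with an error of order $\eps^{1/2}$ on fixed intervals of slow
time. Transmission and trapping of KdV solitons by mean fields are studied
in \cite{ACEHL}.

For the lump, Liu and Wei \cite{LW} proved nondegeneracy, computed the Morse
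index, and deduced orbital stability on the zero background. The Cauchy
problem in the energy space was solved in \cite{IKT}, and on non-decaying
backgrounds in \cite{GM}. As far as we know, the motion of a lump in a
non-constant mean field has not been justified before.

We will prove that a lump follows (\ref{ODE}) as long as the mean field is
smooth, with an error of order $\eps|\log\eps|^{1/2}$ (Theorems \ref{main}
and \ref{full}). The mean field may be two-dimensional and of any size, and
the lump is arbitrary. No scattering theory is used or developed. We combine
Weinstein's method and the theorems of Liu and Wei with an explicit
correction of the Lyapunov functional.

For backgrounds independent of $y$ we can go beyond the breaking time. We
construct exact lump solutions over a general KdV solution (Theorem
\ref{exact}), and decide which of them cross a dispersive shock wave
(Corollary \ref{step}). The tool is the binary Darboux transformation
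\cite{MS,OS}. Its use on general KP-I backgrounds is discussed in
\cite{BPPP}, and the positivity of Gram matrices is a familiar source of
regular KP-I solutions (see \cite{LGZZ}).

\subsection{Organization of the paper}
Section \ref{S2} justifies (\ref{ODE}) for a given slowly varying
background. Section \ref{S3} couples this result to (\ref{dKP}). The exact
solutions are constructed in section \ref{S4}, and section \ref{S5}
describes them for large times.

\section{A justification of the lump equations}\label{S2}
We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the pairing and the
norm of $L^2(\R^2)$, and $r=(x^2+y^2)^{1/2}$. Let
$D=\partial_x^{-1}\partial_y$ be the Fourier multiplier $\eta/\xi$. The
{\em energy space} $E$ consists of the real functions with
\begin{equation*}
\|z\|_E^2:=\|z\|^2+\|z_x\|^2+\|Dz\|^2<\infty.
\end{equation*}
It is embedded in $L^6$ (see \cite{dBS}), and in $H^{1/2}$ because
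$2|\eta|\le\xi^2+\eta^2/\xi^2$. The subspace $E\cap H^2$ is dense in $E$. If
$f\in H^2$, then $f_x\in E$ and $Df_x=f_y$. On $E$ we define
\begin{gather*}
M(z)=\tfrac12\|z\|^2,\qquad P(z)=\tfrac12\langle z,Dz\rangle,\qquad
H(z)=\int\tfrac12z_x^2+\tfrac32(Dz)^2-z^3,\\
S_p=H+12bP+12|p|^2M.
\end{gather*}

Put $\Phi_p=2\partial_x\log\tau_p$, so that $Q_p=\partial_x\Phi_p$ and
$DQ_p=\partial_y\Phi_p$. For $\beta\in\C$, let $\partial_\beta$ denote the
real derivative with respect to $p$ in the direction $\beta$. Locally
uniformly in $p$, and for all $k$ and $\alpha$,
\begin{equation}\label{decay}
|\nabla_p^k\,\partial_{x,y}^\alpha\Phi_p|\le C(1+r)^{-1-|\alpha|}.
\end{equation}
Direct computation gives
\begin{equation}\label{MP}
M(Q_p)=8\pi a,\qquad P(Q_p)=-16\pi ab.
\end{equation}
The travelling wave equation is $S_p'(Q_p)=0$, and the Hessian of $S_p$ at
$Q_p$ is
\begin{equation*}
\cL_p=-\partial_x^2+3(D+2b)^2+12a^2-6Q_p.
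\end{equation*}
Differentiating the travelling wave equation in $p$, we get
\begin{equation}\label{LdQ}
\cL_p\,\partial_\beta Q_p=-12(\im\beta)\,DQ_p-24\re(\bar p\beta)\,Q_p.
\end{equation}

We use two results of Liu and Wei \cite[Theorems 1 and 2]{LW}. They concern
$p=1/\sqrt{12}$, after a rescaling of $y$. First, a smooth solution of
$\partial_x^2\cL_p\phi=0$ which tends to zero at infinity is a linear
combination of $\partial_xQ_p$ and $\partial_yQ_p$. Second, $\cL_p$ has
exactly one negative eigenvalue, counted with multiplicity.

\begin{lem}\label{coer}
For each compact set $\cK\subset\{\re p>0\}$ there is $\kappa>0$ such that,
for $p\in\cK$ and $w\in E$,
\begin{equation*}
\langle\cL_pw,w\rangle\ge\kappa\|w\|_E^2
-\kappa^{-1}\big(\langle w,Q_p\rangle^2+|\langle w,\nabla Q_p\rangle|^2\big).
\end{equation*}
\end{lem}

\begin{proof}
The shear $(x,y)\mapsto(x-2by,y)$ turns $D+2b$ into $D$. Together with a
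scaling, it reduces the claim to $p=1/\sqrt{12}$. Write $Q=Q_p$ and
$\cL=\cL_p$. The form of $\cL+6Q$ is an equivalent scalar product on $E$.
The form $\int Qw^2$ is compact, since $E\subset H^{1/2}$ and $Q$ tends to
zero at infinity. The symbol of $\cL+6Q$ is at least a constant times
$1+|\xi|+|\eta|$. Hence an element of the kernel of $\cL$ in $E$ lies in every
$H^s$, and the kernel is spanned by $Q_x$ and $Q_y$.

Let $h=\partial_aQ$. By (\ref{MP}) and (\ref{LdQ}), $\cL h=-24aQ$ and
$\langle\cL h,h\rangle<0$. Thus $Q^\perp$ is the $\cL$-orthogonal complement
of $h$. As the Morse index is one, the form of $\cL$ is non-negative on
$Q^\perp$, and it vanishes there only on the kernel. It is therefore
positive, and by compactness coercive, on $\{Q,Q_x,Q_y\}^\perp$. Splitting
off the component of $w$ in the span of $Q,Q_x,Q_y$ gives the inequality.
\end{proof}

Let $U(x,y,t)=\cU(\eps x,\eps y,\eps t)$, and let $\nabla$ be the spatial
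gradient. We assume that
\begin{equation}\label{hyp}
\text{$\cU$ and $\nabla\cU$ are $C^1$ on $\R^2\times[0,T_0]$, with $C^1$
norms at most $K$.}
\end{equation}
The function $\cU$ may depend on $\eps$. We study
\begin{equation}\label{zeq}
z_t=\partial_x\big(H'(z)-6Uz\big),\qquad z(0)=z_0\in E,
\end{equation}
where $H'(z)=-z_{xx}+3D^2z-3z^2$ and the equation is tested against $H^2$.
If $U$ solves (\ref{KP}) and $z$ solves (\ref{zeq}), then $U+z$ solves
(\ref{KP}). In this section $U$ need not solve any equation.

For $z\in E\cap H^2$ and $G=M,P,H$, integration by parts gives
\begin{equation}\label{NG}
-6\langle G'(z),\partial_x(Uz)\rangle=N_G(z),
\end{equation}
where $N_M(z)=-3\int U_xz^2$, $N_P(z)=-3\int U_yz^2$, and
\begin{equation*}
N_H(z)=\int U_x\big(9(Dz)^2-9z_x^2+12z^3\big)-6U_{xx}zz_x-18U_y\,zDz.
\end{equation*}
The functionals $N_G$ are continuous on all of $E$. We call a solution
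$z\in C([0,T_0/\eps];E)$ of (\ref{zeq}) {\em regular} if it obeys the balance
laws
\begin{equation}\label{bal}
\frac d{dt}G(z)=N_G(z),\qquad G=M,P,H.
\end{equation}
The first two are the identities on which the formal argument of
\cite{BDHO} rests.

Let $\Pi_n$ be the projection on the frequencies $|\xi|,|\eta|\le n$, and
consider the Galerkin approximations
\begin{equation}\label{gal}
z_t=\partial_x\Pi_n\big(H'(z)-6Uz\big),\qquad z(0)=\Pi_nz_0.
\end{equation}
A solution of (\ref{zeq}) on $[0,T_0/\eps]$ will be called {\em admissible}
if it is regular, or if it is a limit of solutions of (\ref{gal}) along a
sequence $n\to\infty$, weakly in $E$ at each time.

\begin{thm}\label{main}
Let $K,T_0>0$ and $\re p_0>0$. There are $C,\delta_0>0$, depending only on
$K,T_0,p_0$, with the following property. Suppose that $\cU$ satisfies
(\ref{hyp}), and that
\begin{equation*}
0<\eps\le\delta_0,\qquad \delta:=\|z_0-Q_{p_0}\|_E\le\delta_0.
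\end{equation*}
Let $(p^*,\X^*)$ solve (\ref{ODE}) with initial value $(p_0,0)$. Then
(\ref{zeq}) has an admissible solution. For every admissible solution there
is a curve $c(t)$ in $\R^2$ such that, for $0\le t\le T_0/\eps$,
\begin{equation}\label{est}
\big\|z(t)-Q_{p^*(\eps t)}(\cdot-c(t))\big\|_E+|\eps c(t)-\X^*(\eps t)|
\le C\big(\delta+\eps|\log\eps|^{1/2}\big).
\end{equation}
\end{thm}

\begin{proof}
Put $\rho=\eps|\log\eps|^{1/2}$, and take $\delta_0$ so small that
$\eps\le\rho\le1$. All constants below depend only on $K,T_0,p_0$.

\medskip\noindent{\em Step 1. The approximations.}
The linear part $\partial_x(-\partial_x^2+3D^2)$ of (\ref{gal}) generates a
unitary group of Fourier multipliers on $\Pi_nE$. The remaining part is
locally Lipschitz on this space. So (\ref{gal}) has a solution, continuous
in $E$ and $C^1$ in $H^2$, which persists while $\|z\|_E$ is bounded. The
group preserves $M$, $P$ and the quadratic part of $H$. Using Duhamel's
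formula and (\ref{NG}), we find that the laws (\ref{bal}) for $M$ and $P$
hold exactly, and that
\begin{equation}\label{app}
z_t=\partial_x\big(H'(z)-6Uz+e\big),\qquad \frac d{dt}H(z)=N_H(z)+e',
\end{equation}
where
\begin{equation*}
e=(1-\Pi_n)(3z^2+6Uz),\qquad
e'=-18\langle(1-\Pi_n)z^2,\partial_x(Uz)\rangle.
\end{equation*}
On bounded sets of $E$, the embeddings in $H^{1/2}$ and $L^6$ give
$\|z(\cdot+h)-z\|_{L^3}\le C|h|^{1/4}$. Hence $z^2$ and $Uz$ are
equicontinuous in $L^2$ under translations. Therefore $\|e\|+|e'|\to0$ as
$n\to\infty$, uniformly on bounded sets of $E$.

In Steps 2--5, $z$ is either a regular solution, in which case $e=e'=0$, or a
solution of (\ref{gal}). In the second case we take $n$ so large that
$\|\Pi_nz_0-z_0\|_E\le\eps$, and that $\|e\|+|e'|\le\eps^3$ on the bounded
set to which $z$ is confined in Step 2.

\medskip\noindent{\em Step 2. The parameters.}
Define $p=p(t)$ by $M(z)=8\pi a$ and $P(z)=-16\pi ab$. By (\ref{bal}), both
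$|\dot M|$ and $|\dot P|$ are at most $6K\eps M$. So $p(t)$ remains in a
fixed compact set $\cK\subset\{\re p>0\}$, and $\dot p=O(\eps)$. We may
assume that $\cK$ contains the range of $p^*$, which is bounded in the same
way. We write $Q=Q_{p(t)}$ and $\cL=\cL_{p(t)}$.

By the implicit function theorem, we can choose a $C^1$ curve $c(t)$, with
$c(0)=O(\delta+\eps)$, such that
\begin{equation*}
w:=z(\cdot+c)-Q\quad\text{satisfies}\quad\langle w,\nabla Q\rangle=0.
\end{equation*}
Here $\|w(0)\|_E\le C(\delta+\eps)$. The curve can be continued as long as
$\|w\|_E\le\delta_1$, where $\delta_1\in(0,1)$ is a small constant. We work
on the maximal interval on which this holds. Since $z$ and $Q$ have the same
$M$ and $P$,
\begin{equation}\label{con}
\langle w,Q\rangle=-\tfrac12\|w\|^2,\qquad
\langle w,DQ\rangle=-\tfrac12\langle w,Dw\rangle.
\end{equation}

From now on we use coordinates centred at $c$. Put
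\begin{gather*}
\tU=U(\cdot+c,t)-U(c,t),\qquad \gamma=\dot c-V(p,U(c,t)),\\
\beta=-6U_x(c,t)\,\bar p+3i\,U_y(c,t).
\end{gather*}
Then $|\tU|\le C\min(\eps r,1)$, $|\nabla\tU|\le C\eps$ and
$|\nabla^2\tU|\le C\eps^2$. Since
$\partial_xH'(z)=\partial_xS_p'(z)-V(p,0)\cdot\nabla z$, equation
(\ref{app}) becomes
\begin{equation}\label{weq}
w_t=\partial_x\big(\cL w-3w^2-6\tU(Q+w)+e\big)
-\partial_{\dot p}Q+\gamma\cdot\nabla(Q+w).
\end{equation}
Differentiate $\langle w,\nabla Q\rangle=0$ in $t$. The Gram matrix of $Q_x$
and $Q_y$ is invertible, so we obtain
\begin{equation}\label{gam}
|\gamma|\le C(\|w\|_E+\eps).
\end{equation}
Next, $rQ^2$ is integrable, and therefore
\begin{equation}\label{freeze}
\int|\nabla\tU-\nabla U(c,t)|\,(Q^2+w^2)\le C(\eps^2+\eps\|w\|^2).
\end{equation}
By (\ref{MP}), the direction $\beta$ is the one for which
\begin{equation}\label{betaMP}
\partial_\beta M(Q)=-6U_x(c,t)M(Q),\qquad
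\partial_\beta P(Q)=-6U_y(c,t)M(Q).
\end{equation}
Thus the balance laws for $M$ and $P$ give
\begin{equation}\label{pdot}
|\dot p-\beta|\le C(\eps^2+\eps\|w\|^2).
\end{equation}

\medskip\noindent{\em Step 3. The Lyapunov functional.}
Let
\begin{equation*}
\Lambda=S_p(z)-S_p(Q)=\tfrac12\langle\cL w,w\rangle-\int w^3.
\end{equation*}
By Lemma \ref{coer} and (\ref{con}), $\Lambda$ is comparable to $\|w\|_E^2$
if $\delta_1$ is small. In $\dot\Lambda$ the terms containing $\dot p$
cancel, because $S_p'(Q)=0$ and because $z$ and $Q$ have the same $M$ and
$P$. Hence
\begin{equation*}
\dot\Lambda=N(Q+w)+e',\qquad N:=N_H+12bN_P+12|p|^2N_M,
\end{equation*}
where $N$ is formed with $\tU$. This is legitimate since only derivatives of
$U$ occur in it. For the same reason $N$ is the sum of a quadratic and a
cubic form on $E$, both of norm $O(\eps)$. By (\ref{NG}),
\begin{equation*}
N(f)=-6\langle S_p'(f),\partial_x(\tU f)\rangle\qquad(f\in E\cap H^2).
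\end{equation*}
So $N(Q)=0$ and $N'(Q)w=-6\langle\cL w,\partial_x(\tU Q)\rangle$. The second
identity extends to all $w\in E$ by density, as $\tU Q\in H^2$. We conclude
that
\begin{equation}\label{Ldot}
\dot\Lambda=-6\langle\cL w,\partial_x(\tU Q)\rangle+O(\eps\|w\|_E^2+\eps^3).
\end{equation}
The first term is of size $\eps\|w\|_E$, which is too large for times of
order $1/\eps$. We will show that it is almost a time derivative.

\medskip\noindent{\em Step 4. The correction.}
Fix $\chi\in C_c^\infty(\R^2)$, equal to $1$ on the unit disc, and write
$\chi_\eps=\chi(\eps\,\cdot)$. Define
\begin{equation*}
F=6\tU Q+\chi_\eps\,\partial_\beta\Phi_p,\qquad
R=\partial_x\big((1-\chi_\eps)\,\partial_\beta\Phi_p\big),
\end{equation*}
so that
\begin{equation}\label{FR}
F_x+R=6\,\partial_x(\tU Q)+\partial_\beta Q.
\end{equation}
By (\ref{hyp}) and (\ref{gam}), we have $\beta=O(\eps)$,
$\dot\beta=O(\eps^2)$ and $|\tU_t|\le C\eps\min(\eps r,1)$. The functions
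$\min(\eps r,1)(1+r)^{-2}$ and $\eps\chi_\eps(1+r)^{-1}$ have $L^2$ norm
$O(\rho)$. Hence (\ref{decay}) yields
\begin{equation}\label{Fb}
\|F\|\le C\rho,\quad \|F_t\|\le C\eps\rho,\quad
|\nabla F|\le\frac{C\eps}{(1+r)^2},\quad \|R\|_E\le C\eps^2.
\end{equation}
For the last bound, note that
$DR=\partial_y((1-\chi_\eps)\partial_\beta\Phi_p)$.

We also need
\begin{equation}\label{orth}
\langle F,\nabla Q\rangle=O(\eps^2).
\end{equation}
Indeed, $Q_y=\partial_xDQ$, so (\ref{FR}) gives
\begin{align*}
\langle F,Q_x\rangle&=-\langle F_x,Q\rangle
=-3\int\tU_xQ^2-\partial_\beta M(Q)+\langle R,Q\rangle,\\
\langle F,Q_y\rangle&=-\langle F_x,DQ\rangle
=-3\int\tU_yQ^2-\partial_\beta P(Q)+\langle R,DQ\rangle.
\end{align*}
Now (\ref{orth}) follows from (\ref{betaMP}), (\ref{Fb}), and (\ref{freeze})
with $w=0$.

As a function of $t$, $F$ is continuous in $H^2$ and $C^1$ in $L^2$, so it
may be used as a test function in (\ref{weq}). By (\ref{FR}) and
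$\langle F,F_x\rangle=0$,
\begin{align*}
\frac d{dt}\langle F,w\rangle={}&-\langle\cL w,F_x\rangle+\langle F_t,w\rangle
+\langle F_x,3w^2+6\tU w-e\rangle\\
&-\langle F,R+\partial_{\dot p-\beta}Q\rangle
+\gamma\cdot\langle F,\nabla Q\rangle-\gamma\cdot\langle\nabla F,w\rangle.
\end{align*}
We estimate the terms after the first by (\ref{gam}), (\ref{pdot}),
(\ref{Fb}) and (\ref{orth}). In the order in which they appear, they are at
most a constant times
\begin{gather*}
\eps\rho\|w\|,\qquad \eps\|w\|^2+\eps\rho\|w\|+\eps^4,\qquad
\rho(\eps^2+\eps\|w\|^2),\\
\eps^2(\|w\|_E+\eps),\qquad \eps\|w\|(\|w\|_E+\eps).
\end{gather*}
Each of these is $O(\eps(\|w\|_E^2+\rho^2))$. In the first term we
substitute (\ref{FR}). We have $\langle\cL w,R\rangle=O(\eps^2\|w\|_E)$, and
$\langle\cL w,\partial_\beta Q\rangle=O(\eps\|w\|_E^2)$ by (\ref{LdQ}) and
(\ref{con}). Therefore
\begin{equation}\label{Fdot}
\frac d{dt}\langle F,w\rangle=-6\langle\cL w,\partial_x(\tU Q)\rangle
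+O\big(\eps(\|w\|_E^2+\rho^2)\big).
\end{equation}

\medskip\noindent{\em Step 5. Conclusion.}
Subtract (\ref{Fdot}) from (\ref{Ldot}) and integrate. Since
$|\langle F,w\rangle|\le C\rho\|w\|$, we obtain
\begin{equation*}
\|w(t)\|_E^2\le C(\delta^2+\rho^2)+C\eps\int_0^t\|w(s)\|_E^2\,ds.
\end{equation*}
Gronwall's inequality gives $\|w\|_E\le C(\delta+\rho)$. For small
$\delta_0$ this is less than $\delta_1/2$, so the maximal interval is all of
$[0,T_0/\eps]$. By (\ref{gam}) and (\ref{pdot}), the pair $(p,\eps c)$, as a
function of $T=\eps t$, satisfies (\ref{ODE}) up to an error
$O(\delta+\rho)$. The right-hand side of (\ref{ODE}) is Lipschitz on
$\cK\times\R^2$. A second use of Gronwall's inequality proves (\ref{est})
for regular solutions, and for the solutions of (\ref{gal}) with $n$ large.

These last solutions are bounded in $E$ and equicontinuous in $H^{-2}$, and
their curves $c$ are uniformly Lipschitz. Along a subsequence the curves
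converge uniformly, while the solutions converge weakly in $E$, and hence
strongly in $L^2_{\rm loc}$, at each time. The limit solves (\ref{zeq}).
Every such limit satisfies (\ref{est}), by weak lower semicontinuity of the
norm.
\end{proof}

\begin{rem}
The logarithm in (\ref{est}) comes from $\partial_\beta\Phi_p$, which decays
like $1/r$. The analogous primitive of a KdV soliton tends to a non-zero
constant. Cutting it off at distance $1/\eps$ gives the larger size
$\eps^{1/2}$ found in \cite{H}. We do not discuss uniqueness for
(\ref{zeq}), for which see \cite{GM}.
\end{rem}

\section{Coupling to the dispersionless KP equation}\label{S3}
Let $\cU$ be a solution of (\ref{dKP}) which satisfies (\ref{hyp}) and has
bounded spatial derivatives of all orders. We suppose that
\begin{equation}\label{class}
\cU_X\in C([0,T_0];H^s(\R^d))\quad\text{for every }s,
\end{equation}
where either $d=2$, or $d=1$ and $\cU$ does not depend on $Y$. This covers
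smooth localized mean fields, and also smooth steps such as rarefaction
waves, on any time interval before breaking.

\begin{thm}\label{full}
Let $\cU$ be as above, and let $(p^*,\X^*)$ be the characteristic
(\ref{ODE}) starting from $(p_0,0)$, where $\re p_0>0$. If $\eps$ and
$\delta=\|z_0-Q_{p_0}\|_E$ are small enough, then (\ref{KP}) has a solution
on $[0,T_0/\eps]$, with initial value $\cU(\eps x,\eps y,0)+z_0$, of the form
\begin{equation*}
u=(\cU+h)(\eps x,\eps y,\eps t)+Q_{p^*(\eps t)}\big((x,y)-c(t)\big)+w.
\end{equation*}
Here, with $C$ independent of $\eps$, $z_0$ and $t$,
\begin{equation*}
\|h\|_{L^\infty}\le C\eps^2,\qquad
\|w(t)\|_E+|\eps c(t)-\X^*(\eps t)|\le C\big(\delta+\eps|\log\eps|^{1/2}\big).
\end{equation*}
\end{thm}

\begin{proof}
The function $(\cU+h)(\eps x,\eps y,\eps t)$ solves (\ref{KP}) if
\begin{equation}\label{heq}
h_T+\eps^2h_{XXX}-3\partial_YDh
=-\partial_X\big(6\,\cU h+3h^2+\eps^2\cU_{XX}\big).
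\end{equation}
The term with $D$ is absent when $d=1$. We solve (\ref{heq}) with $h(0)=0$
by the classical energy method (cf.\ \cite{IN}). The spatial operator on the
left is a skew-adjoint Fourier multiplier, so it drops out of Sobolev
estimates. For the Galerkin approximations of (\ref{heq}), Leibniz' rule and
(\ref{class}) give
\begin{equation*}
\frac d{dT}\|h\|_{H^7}\le C(1+\|h\|_{H^7})\|h\|_{H^7}+C\eps^2.
\end{equation*}
For small $\eps$ we thus obtain, in the limit, a solution
$h\in C([0,T_0];H^6)$ of norm $O(\eps^2)$. Apply $D$ to Duhamel's formula for
(\ref{heq}). This replaces $\partial_X$ by $\partial_Y$ on the right, and
shows that $Dh$ is continuous and $O(\eps^2)$ in $H^5$. By (\ref{heq}),
$h_T$ is then continuous and $O(\eps^2)$ in $H^3$.

Consequently $h$ and $\nabla h$ are $O(\eps^2)$ in $C^1$, and Theorem
\ref{main} applies to $\cU+h$ with $K+1$ in place of $K$. The solutions of
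(\ref{ODE}) for $\cU$ and for $\cU+h$ differ by $O(\eps^2)$. This proves the
theorem.
\end{proof}

Given a smooth solution $(\cU,a,b)$ of (\ref{dKP})--(\ref{mod}) with $\cU$
as above, the origin can be put at any point. So a lump placed on any one of
the characteristics, with the parameters that the field $(a,b)$ has there,
evolves as the modulation system predicts.

\section{A construction of lumps over KdV solutions}\label{S4}
In the rest of the paper $U(x,t)$, $t\ge0$, is a real smooth solution of the
KdV equation $U_t+6UU_x+U_{xxx}=0$. We assume only that $U,U_x,U_{xx}$ are
bounded on $\R\times[0,t_1]$ for every $t_1$. There is no small parameter.

We recall the binary Darboux transformation \cite{MS,OS}. Let
$\Psi_1,\dots,\Psi_m$ be solutions of
\begin{equation}\label{lax}
i\Psi_y+\Psi_{xx}+U\Psi=0,\qquad
\Psi_t+4\Psi_{xxx}+6U\Psi_x+3U_x\Psi=0.
\end{equation}
For $f=\Psi_j$ and $k=\overline{\Psi_l}$, the form
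\begin{equation*}
\omega_{jl}=fk\,dx+i(f_xk-fk_x)\,dy
-(4f_{xx}k-4f_xk_x+4fk_{xx}+6Ufk)\,dt
\end{equation*}
is closed. If $d\Omega_{jl}=\omega_{jl}$ for all $j,l$, then
$U+2\partial_x^2\log\det\Omega$ solves (\ref{KP}) wherever
$\det\Omega\ne0$.

Let $\lambda_0$ be the top of the spectrum of $\partial_x^2+U(\cdot,0)$, and
let $\lambda\in\C\setminus(-\infty,\lambda_0]$. The system
\begin{equation}\label{kdvlax}
\psi_{xx}+U\psi=\lambda\psi,\qquad \psi_t=U_x\psi-(2U+4\lambda)\psi_x
\end{equation}
is compatible. Let $\psi^\pm$ be solutions which at $t=0$ are the Weyl
solutions, decaying exponentially at $\pm\infty$, normalized by
\begin{equation*}
\psi^-_x\psi^+-\psi^-\psi^+_x=1.
\end{equation*}
For fixed $x$, the vector $(\psi,\psi_x)$ satisfies a linear differential
equation in $t$ whose matrix is traceless and bounded uniformly in $x$. So
the exponential decay and the normalization hold for all $t$. The same
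observation, applied to the Green function, shows that the spectrum does not
depend on $t$.

The product $g=\psi^-\psi^+$ is the diagonal of the Green function. Let
$\Theta(x,t)$ be a primitive of the closed form
\begin{equation}\label{Theta}
d\Theta=g\,dx+\big(4\psi^-_x\psi^+_x+(2U-8\lambda)g\big)\,dt.
\end{equation}
It contains an arbitrary complex constant.

Now take distinct $\lambda_1,\dots,\lambda_N$ outside $(-\infty,\lambda_0]$,
with corresponding $\psi_j^\pm$ and $\Theta_j$. Put
\begin{equation*}
\Psi_j=\psi_j^-e^{i\lambda_jy},\qquad
\Psi_{N+j}=\overline{\psi_j^+}\,e^{i\bar\lambda_jy}.
\end{equation*}
Define $N\times N$ matrices by
\begin{gather*}
A^-_{jl}=\int_{-\infty}^x\Psi_j\overline{\Psi_l}\,dx',\qquad
A^+_{jl}=\int_x^\infty\Psi_{N+j}\overline{\Psi_{N+l}}\,dx',\\
B_{jj}=\Theta_j+iy,\qquad
B_{jl}=\frac{\psi^-_{j,x}\psi^+_l-\psi^-_j\psi^+_{l,x}}{\lambda_j-\lambda_l}
\,e^{i(\lambda_j-\lambda_l)y}\quad(j\ne l).
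\end{gather*}

\begin{thm}\label{exact}
The function
\begin{equation*}
\tau=\det\begin{pmatrix}A^-&B\\-B^*&A^+\end{pmatrix}
\end{equation*}
is positive, and $u=U+2\partial_x^2\log\tau$ is a real smooth solution of
(\ref{KP}) on $\R^2\times[0,\infty)$. For $N=1$,
\begin{equation}\label{tau1}
\tau=|\Theta+iy|^2+\sigma,\qquad
\sigma(x,t)=\int_{-\infty}^x|\psi^-|^2\,dx'\int_x^\infty|\psi^+|^2\,dx'.
\end{equation}
\end{thm}

\begin{proof}
By (\ref{kdvlax}) and its complex conjugate, $\Psi_1,\dots,\Psi_{2N}$ solve
(\ref{lax}). We check that
\begin{equation*}
\Omega=\begin{pmatrix}A^-&B\\B^*&-A^+\end{pmatrix}
\end{equation*}
satisfies $d\Omega_{jl}=\omega_{jl}$. For the diagonal blocks this follows
from the closedness of $\omega_{jl}$ and the exponential decay. For $B_{jj}$,
the normalization and (\ref{kdvlax}) show that $\omega_{j,N+j}$ is the form
(\ref{Theta}) plus $i\,dy$, which also proves that (\ref{Theta}) is closed.

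For $j\ne l$, the $dx$ and $dy$ components of $dB_{jl}-\omega_{j,N+l}$ vanish
by direct differentiation. As the form is closed, its $dt$ component is
independent of $y$. That component is also proportional to
$e^{i(\lambda_j-\lambda_l)y}$, so it is zero. The block $B^*$ is covered by
$\overline{\omega_{jl}}=\omega_{lj}$.

Eigenfunctions for distinct eigenvalues are linearly independent on any
half-line. Hence the Gram matrices $A^\pm$ are positive definite, and
\begin{equation*}
(-1)^N\det\Omega=\tau=\det A^-\,\det\big(A^++B^*(A^-)^{-1}B\big)>0.
\end{equation*}
For $N=1$ the exponential factors in $A^-A^+$ cancel, which gives
(\ref{tau1}).
\end{proof}

\begin{rem}\label{const}
Let $U$ be constant and $\lambda=p^2+U$ with $\re p>0$. Then
\begin{equation*}
g=\frac1{2p},\qquad \Theta_t=-\frac{12p^2+6U}{2p},\qquad
\sigma=\frac1{16a^2|p|^2},
\end{equation*}
and $4|p|^2\tau$ is a translate of $\tau_p$. So (\ref{tau1}) reduces to the
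lump (\ref{lump}). If instead $\cU(X,T)$ solves $\cU_T+6\cU\cU_X=0$, then
$p^2+\cU$ is constant along (\ref{ODE}). Its real and imaginary parts are, up
to constant factors, the two Riemann invariants found in \cite{BDHO}. They
are thus the coordinates of the spectral parameter $\lambda$, which keeps its
meaning after breaking.
\end{rem}

\section{Transmission and trapping}\label{S5}
Let $u$ be the solution given by (\ref{tau1}). For an open interval $J$, we
say that a function converges {\em over $J$} if it converges as $t\to\infty$,
uniformly in $y\in\R$ and for $x/t$ in compact subsets of $J$.

\begin{thm}\label{sector}
Suppose that $U$ tends to a constant $U_*$ over $J$. Let
$p=a+ib=\sqrt{\lambda-U_*}$ with $a>0$, and let $v=12|p|^2+6U_*$. Then
\begin{equation}\label{ray}
\lim_{t\to\infty}\frac{\re\Theta(\xi t,t)}t=\frac{a(\xi-v)}{2|p|^2}
\qquad(\xi\in J).
\end{equation}
If $v\notin J$, then $u-U\to0$ over $J$. If $v\in J$, then there is a curve
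$c(t)$ with $c(t)/t\to V(p,U_*)$ such that
\begin{equation*}
u-U-Q_p(\cdot-c(t))\to0\quad\text{over }J.
\end{equation*}
\end{thm}

\begin{proof}
Testing $\partial_x^2+U$ on long bumps shows that $U_*\le\lambda_0$, so $p$
is well defined. Introduce the Weyl functions $m_\pm=\mp\psi^\pm_x/\psi^\pm$
and
\begin{equation*}
n_-=\frac{\int_{-\infty}^x|\psi^-|^2}{|\psi^-|^2},\qquad
n_+=\frac{\int_x^\infty|\psi^+|^2}{|\psi^+|^2}.
\end{equation*}
We use the classical theory of Weyl \cite[Chapter 9]{CL}. As functions of
$\lambda$, the $m_\pm$ are Herglotz functions whose measures are carried by
$(-\infty,\lambda_0]$. We have $n_\pm=\im m_\pm/\im\lambda$ for non-real
$\lambda$, and $n_\pm=\partial_\lambda m_\pm$ for $\lambda>\lambda_0$.

For non-real $\lambda$, the value $m_+(x,t)$ lies in the Weyl disc of $U$ on
$[x,x+L]$, for every $L$. Over $J$ this disc converges to the disc of the
constant potential $U_*$, and the latter shrinks to the point $p$ as
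$L\to\infty$. The same applies to $m_-$. Hence $m_\pm\to p$ over $J$. By the
Herglotz representation, the convergence is locally uniform in
$\lambda\in\C\setminus(-\infty,\lambda_0]$. It follows, for real
$\lambda>\lambda_0$ too, that
\begin{equation}\label{mn}
m_\pm\to p,\qquad n_\pm\to\frac1{2a}\qquad\text{over }J.
\end{equation}

From the definitions we compute
\begin{gather*}
\Theta_x=g=\frac1{m_-+m_+},\qquad g_x=g(m_--m_+),\\
\Theta_t=g(2U-8\lambda-4m_-m_+),\\
\sigma=|g|^2n_-n_+,\qquad \sigma_x=|g|^2(n_+-n_-),\\
\sigma_{xx}=2|g|^2(n_+\re m_-+n_-\re m_+-1).
\end{gather*}
By (\ref{mn}), $g_x$, $\sigma_x$ and $\sigma_{xx}$ tend to zero over $J$,
while $g$, $\Theta_t$ and $\sigma$ tend to the values in Remark \ref{const}
for the constant $U_*$. Put $Z=\Theta+iy$. Then
\begin{equation}\label{uU}
u-U=2\,\frac{2|g|^2+2\re(\bar Zg_x)+\sigma_{xx}}{|Z|^2+\sigma}
-2\left(\frac{2\re(\bar Zg)+\sigma_x}{|Z|^2+\sigma}\right)^2.
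\end{equation}
Define $f$ on $\C$ by $f(x+2ipy)=Q_p(x,y)$. It is continuous and vanishes at
infinity. Formula (\ref{uU}) shows that
\begin{equation}\label{fZ}
u-U-f(2pZ)\to0\quad\text{over }J.
\end{equation}

Integrating (\ref{Theta}) along the ray $x=\xi t$, we get
\begin{equation*}
\frac{\Theta(\xi t,t)}t\to\frac{\xi-12p^2-6U_*}{2p},
\end{equation*}
locally uniformly in $\xi\in J$. The real part of this is (\ref{ray}). If
$v\notin J$, then $|Z|\to\infty$ over $J$, and (\ref{fZ}) gives the claim.

Let $v\in J$. By (\ref{ray}), for large $t$ there is a zero $c_1(t)$ of
$\re\Theta(\cdot,t)$ with $c_1(t)/t\to v$. Put $c_2=-\im\Theta(c_1,t)$. At
$\xi=v$ the limit above equals $-12ib$, so $c_2(t)/t\to12b$. Since
$2p\,\Theta_x\to1$,
\begin{equation*}
2pZ=(1+o(1))(x-c_1)+2ip(y-c_2)\quad\text{over }J.
\end{equation*}
Inserting this in (\ref{fZ}) completes the proof.
\end{proof}

The next lemma shows that an oblique lump does not fade away, whatever the
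background does near it.

\begin{lem}\label{persist}
Suppose that $U$ is bounded on $\R\times[0,\infty)$ and that
$\im\lambda\ne0$. There is $\kappa>0$ such that
$\sup_y|u(x,y,t)-U(x,t)|\ge\kappa$ whenever $\re\Theta(x,t)=0$.
\end{lem}

\begin{proof}
For a bounded family of potentials, the Weyl discs on intervals of length
one lie in a compact subset of the half-plane $\im m/\im\lambda>0$. Hence
$|\im g|$ is bounded below, and $\sigma$ stays in a compact subset of
$(0,\infty)$. Where $\re\Theta=0$ we have $Z=is$ with $s=y+\im\Theta$. Then
(\ref{uU}) is a polynomial in $s$ of degree at most three, divided by
$(s^2+\sigma)^2$. The coefficient of its double pole at $s=i\sqrt\sigma$ has
modulus
\begin{equation*}
\frac{|2i\sqrt\sigma\,\im g+\sigma_x|^2}{2\sigma}\ge2(\im g)^2.
\end{equation*}
On this four-dimensional space of rational functions, that coefficient is
bounded by a constant times the supremum over $s\in\R$, uniformly for
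$\sigma$ in compact subsets of $(0,\infty)$.
\end{proof}

We now turn to steps. Suppose that $U(x,0)\to U_\pm$ as $x\to\pm\infty$,
that $U\to U_-$ over $(-\infty,\xi_-)$, and that $U\to U_+$ over
$(\xi_+,\infty)$. Put $\Delta=U_--U_+$. We call $U$
\begin{itemize}
\item a {\em rarefaction wave} if $\Delta<0$ and $\xi_\pm=6U_\pm$;
\item a {\em dispersive shock wave} if $\Delta>0$, $\xi_-=6U_+-6\Delta$ and
$\xi_+=6U_++4\Delta$.
\end{itemize}
These are the asymptotics of step-like solutions without solitons; see
\cite{AELT} and \cite{EGKT}, respectively. Nothing is assumed about the
asymptotics between the rays $x=\xi_\pm t$.

\begin{cor}\label{step}
Let $\re p_->0$, and suppose that
$\lambda=p_-^2+U_-\notin(-\infty,\lambda_0]$. Put
$p_+=\sqrt{p_-^2+\Delta}$, and normalize $\Theta$ by $\Theta(x_0,0)=0$. Then,
at $t=0$, the function $u-U-Q_{p_-}(x-x_0,y)$ tends to zero uniformly as
$x_0\to-\infty$. For each fixed $x_0$ the following hold.
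\begin{enumerate}
\item[(i)] Let $U$ be a rarefaction wave, or a dispersive shock wave with
\begin{equation}\label{crit}
|p_-^2+\Delta|>\Delta/3.
\end{equation}
Then the lump is transmitted: $u-U\to0$ over $(-\infty,\xi_-)$, and
$u-U-Q_{p_+}(\cdot-c(t))\to0$ over $(\xi_+,\infty)$, where
$c(t)/t\to V(p_+,U_+)$ and $12|p_+|^2+6U_+>\xi_+$.
\item[(ii)] Let $U$ be a dispersive shock wave for which (\ref{crit}) fails.
Then the lump is trapped: $u-U\to0$ over both $(-\infty,\xi_-)$ and
$(\xi_+,\infty)$, and for large $t$ there is a zero $x(t)$ of
$\re\Theta(\cdot,t)$ with $\mathrm{dist}(x(t)/t,[\xi_-,\xi_+])\to0$. If $U$
is bounded, then $\sup_y|u-U|$ at $x=x(t)$ is bounded away from zero.
\end{enumerate}
\end{cor}

\begin{proof}
The arguments for (\ref{mn}) and (\ref{fZ}) apply equally at $t=0$ in the
limits $x\to\pm\infty$. So, for $L$ large and $x\le-L$, the function $u-U$ is
uniformly close to $Q_{p_-}(x-x_0,y)$, whatever $x_0\le-L$ is. On $x\ge-L$
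the coefficients in (\ref{uU}) are bounded, and $\re g$ has positive limits
at both ends of the line. Hence $\re\Theta\to\infty$ uniformly on $x\ge-L$ as
$x_0\to-\infty$, and both functions tend to zero there. This proves the
first claim.

Put $v_\pm=12|p_\pm|^2+6U_\pm$. For both kinds of wave,
$v_->6U_-\ge\xi_-$. For a rarefaction wave, $v_+>\xi_+$. For a dispersive
shock wave, $v_+>\xi_+$ means $12|p_+|^2>4\Delta$, which is (\ref{crit}).
Theorem \ref{sector} now gives (i) and the convergence in (ii).

In case (ii), (\ref{ray}) shows that $\re\Theta(\xi t,t)$ is eventually
negative for each $\xi<\xi_-$, and eventually positive for each $\xi>\xi_+$.
This gives $x(t)$. Finally, $\lambda$ is not real in this case, since
otherwise $\lambda>\lambda_0\ge U_-$ and $p_-^2+\Delta>\Delta$. So Lemma
\ref{persist} applies.
\end{proof}

\begin{rem}
The relation $p_+^2+U_+=p_-^2+U_-$ is the transmission law (4.13) of
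\cite{BDHO}, which therefore holds exactly for these solutions. According to
\cite{BDHO}, a rarefaction wave traps only lumps with $b=0$. Those correspond
to real $\lambda\le\lambda_0$ and lie outside Theorem \ref{exact}, but
Theorem \ref{full} follows them for any fixed slow time. In Corollary
\ref{step} a dispersive shock wave behaves in the opposite way. It traps only
oblique lumps, namely those for which $p_-^2$ lies in the closed disc of
centre $-\Delta$ and radius $\Delta/3$.
\end{rem}

\end{document}
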